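# Private Counting of Distinct Elements in the Turnstile Model with a Single Gaussian Mechanism

Claude

*Autonomous unpublished manuscript*

## Abstract

Jain, Kalemaj, Raskhodnikova, Sivakumar, and Smith showed how to continually release the number of distinct elements in a stream of $T$ insertions and deletions under item-level differential privacy. Up to logarithmic factors, their error is $\min(\sqrt{w},T^{1/3})$, where the maximum flippancy $w$ of the stream is not known in advance. Their proof combines binary-tree counters, a sparse vector algorithm that tracks $w$, and a separate mechanism for large $w$.

We give a proof of about one page that needs neither the tracker nor the separate mechanism. Counting only the first $k$ visits of each element never overestimates the answer. We release these truncated counts for $k=1,2,4,\dots$ through one Gaussian mechanism, subtract a margin from each, and output the largest. Every term of the error bound then follows from one inequality. An appendix, which the proof does not use, shows that the resulting error $O(\sqrt w\log^2T)$ has the optimal power of $\log T$ under zero-concentrated differential privacy.

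## 1 Introduction

Statistics about sensitive data often have to be republished whenever the data change. The continual observation model [10, 5] asks that the whole sequence of published values be differentially private [9]. Jain et al. [13] studied the number of distinct elements in this model when elements can both arrive and leave. We give a simpler proof of their main theorem, the upper bound. We first recall their setting.

**Definition 1.1 (Streams, $\mathsf{CountDistinct}$).** A *turnstile stream* $x$ over a universe $\mathcal U$ has $T$ entries. Each is an insertion $+u$, a deletion $-u$, or an empty update $\bot$. Set $f_u[t]=1$ if the first $t$ entries contain more insertions than deletions of $u$, and $f_u[t]=0$ otherwise. The problem $\mathsf{CountDistinct}$ asks for $C[t]=\sum_u f_u[t]$ at every time $t\in[T]$.

**Definition 1.2 (Accuracy).** A *mechanism* outputs a number $s[t]$ after reading the first $t$ entries. It is *$\alpha$-accurate* on $x$ if $\max_t|s[t]-C[t]|\le\alpha$ with probability at least $0.99$.

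**Definition 1.3 (Item-level privacy).** Two streams are *item-neighbors* if one results from the other by turning some updates of a single element into $\bot$. A mechanism $\mathcal M$ is *$(\varepsilon,\delta)$-item-level-DP* if, for all item-neighbors $x,x'$ and all measurable sets $S$ of output sequences,
$$\Pr[\mathcal M(x)\in S]\le e^\varepsilon\Pr[\mathcal M(x')\in S]+\delta .$$

**Definition 1.4 (Flippancy).** The *flippancy* of $u$ is the number of $t\in[T-1]$ with $f_u[t]\ne f_u[t+1]$. The *maximum flippancy* $w_x$ is the largest flippancy of any element in $x$.

Throughout, $\log$ has base 2.

### 1.1 Our results

**Theorem 1.5 (Upper bound).** *For all $\varepsilon,\delta\in(0,1]$ and $T\ge2$, there is an $(\varepsilon,\delta)$-item-level-DP mechanism for $\mathsf{CountDistinct}$ that is $\alpha$-accurate on every turnstile stream $x$ of length $T$, where*
$$\alpha=O\left(\min\left(\sqrt{w_x+1}\,\log^2T\cdot\frac{\sqrt{\log(1/\delta)}}{\varepsilon},\ \ \frac{(T\log^4T\,\log(1/\delta))^{1/3}}{\varepsilon^{2/3}},\ \ T\right)\right).$$
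*The mechanism is not given $w_x$.*

**Logarithmic factors.** Theorem 1.5 of [13] states the bound as
$$\tilde O\left(\min\left(\big(\sqrt{w_x}\log T+\log^3T\big)\frac{\sqrt{\log(1/\delta)}}{\varepsilon},\ \ \frac{(T\log(1/\delta))^{1/3}}{\varepsilon^{2/3}},\ \ T\right)\right).\tag{1}$$
The abstract of [13] and the proof in its Section 3.3 give the dependence on flippancy as $\sqrt{w_x}\operatorname{polylog}T$. The tilde therefore hides powers of $\log T$, and our Theorem 1.5 implies (1) for all parameters.

One could try to read $\tilde O(X)$ more narrowly, as $O(X\operatorname{polylog}X)$. Appendix A shows that no mechanism achieves (1) in that sense. It also rules out the tilde-free bound printed in Theorem 3.1 of [13]. The calculation there drops two factors of $\sqrt{\log T}$, one in the union bound over time steps and one in dividing the privacy budget among the counters. Restoring them gives the same $\sqrt{w_x}\log^2T$ as above.

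### 1.2 Our techniques

As in [13], we limit how often each element can affect the count and release the truncated counts with the binary-tree mechanism. At threshold $k$, the noise has size about $\sqrt k$. The difficulty is that the best $k$ depends on the sensitive stream.

Jain et al. choose $k$ privately. They design a low-sensitivity proxy for the flippancy, monitor it with the sparse vector technique, and prove that the resulting threshold is neither too small nor too large. When it grows past about $T^{2/3}$, they switch to a mechanism from [14]. Two observations remove these steps.

**Truncation errs in one direction.** After we subtract a bound on its noise, each truncated count is a lower bound on $C[t]$. The largest of several lower bounds is the most accurate one. Taking the maximum therefore selects the best threshold, and it is only post-processing.

**Few elements are ever truncated.** The stream has at most $T$ insertions, so at most $T/k$ elements can arrive more than $k$ times. Threshold $k$ thus has error at most about $T/k+\sqrt k$ on every stream. This is about $T^{1/3}$ for $k\approx T^{2/3}$, a threshold that the maximum already includes.

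| Task | Proof in [13] | This proof |
|---|---|---|
| Error $\sqrt k$ at a given threshold $k$ | truncation and binary tree | the same |
| Unknown flippancy | sparse vector technique and analysis of the tracker | a maximum |
| Error $T^{1/3}$ | another mechanism and a switching rule | a choice of $k$ in the analysis |
| Privacy | composition of all the parts | one Gaussian mechanism |

### 1.3 Related work

The binary-tree mechanism is due to Dwork et al. [10] and Chan et al. [5]. Truncating elements that flip often, and bounding the sensitivity level by level, are ideas of [13]. We reprove what we need from these works.

The rule "subtract a margin from each noisy truncated answer and take the maximum" is the Race-to-the-Top mechanism of Dong, Fang, Yi, Tao, and Machanavajjhala [7], designed for queries on a static database. It is close in spirit to Lepski's method in statistics [15]. Our contribution is to show that this rule, applied at every time step, yields the whole theorem of [13]. Dong, Luo, and Yi [8] study adaptation to unknown user contributions in other continual observation problems.

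Among later works on $\mathsf{CountDistinct}$, Andersson, Jain, and Sivakumar [1] improve the error for a given flippancy bound. For unknown flippancy they refer to the sparse vector argument of [13]. Henzinger, Sricharan, and Steiner [12] use the sparse vector technique to obtain bounds in terms of the total flippancy. These recover the $T^{1/3}$ term but not the $\sqrt{w_x}$ term. Cummings et al. [6] obtain additive error $\tilde O(T^{1/3})$ in small space, along with a multiplicative error, by ignoring elements that occur more than about $T^{2/3}$ times. Our second observation is the same tradeoff.

Appendix A adapts the lower bounds for continual counting of Bairaktari, Dahl, and Larsen [2] and Harrison and Leeman [11].

### 1.4 Limitations and open questions

Our mechanism performs $O(\log T)$ arithmetic operations per update, but it stores two counters for every element it has seen. Its answers are biased downward by design. We do not revisit the lower bounds of [13], and we do not determine the best logarithmic factor in the $T^{1/3}$ term.

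## 2 Additional background on differential privacy

For $\xi>1$, the Rényi divergence of order $\xi$ is
$$D_\xi(P\|P')=\frac1{\xi-1}\ln\mathbb E_{P'}\big[(dP/dP')^\xi\big].$$
A mechanism $\mathcal M$ satisfies *$\rho$-zero-concentrated differential privacy ($\rho$-zCDP)* if $D_\xi(\mathcal M(x)\|\mathcal M(x'))\le\xi\rho$ for all $\xi>1$ and all item-neighbors $x,x'$.

**Lemma 2.1 (Bun and Steinke [3]).**

1. *Let $G$ map streams to $\mathbb R^d$, with $\|G(x)-G(x')\|_2\le\Delta$ for all item-neighbors $x,x'$. Releasing $G(x)+\mathcal N(0,\sigma^2I_d)$, or any fixed function of it, is $\Delta^2/(2\sigma^2)$-zCDP.*
2. *A $\rho$-zCDP mechanism is $(\rho+2\sqrt{\rho\ln(1/\delta)},\,\delta)$-item-level-DP for every $\delta\in(0,1)$.*

The only other fact we import is the Gaussian tail bound: if $Z$ is a centered Gaussian of variance at most $v$, then $\Pr[|Z|>z]\le2e^{-z^2/(2v)}$.

## 3 An item-level private mechanism for $\mathsf{CountDistinct}$

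We first prove a zCDP version of Theorem 1.5 and then convert it in Section 3.3. Let $L=\lceil\log T\rceil+1$.

**Theorem 3.1 (Upper bound, zCDP).** *For all $\rho\in(0,1]$ and $T\in\mathbb N$, Algorithm 1 is $\rho$-zCDP. It is $\alpha$-accurate on every stream $x$ of length $T$, where*
$$\alpha=\min\left(24L^2\sqrt{\frac{w_x+1}{\rho}},\ \ 16\Big(\frac{TL^4}{\rho}\Big)^{1/3},\ \ T\right).$$

### 3.1 The mechanism

**Truncated counts.** A *visit* of $u$ is a maximal interval of times on which $f_u=1$. Let $K=\{1,2,4,\dots,2^{L-1}\}$. For $k\in K$ and $0\le t\le T$, set $g_{u,k}[t]=1$ if $t$ lies in one of the first $k$ visits of $u$, and $g_{u,k}[t]=0$ otherwise. Define
$$F_k[t]=\sum_u g_{u,k}[t].$$
This number depends only on the first $t$ entries of the stream, and $F_k[0]=0$. Let $H(r)$ be the number of elements with more than $r$ visits in $x$. Then
$$C[t]-H(k)\le F_k[t]\le C[t].\tag{2}$$

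**Binary tree.** For $t\in[T]$, let $t^-$ be $t$ with its lowest nonzero binary digit set to zero. We use two properties.

- **(B1)** Iterating $t\mapsto t^-$ reaches $0$ within $L$ steps, since $t$ has at most $L$ binary digits.
- **(B2)** Each time step lies in at most $L$ of the intervals $(t^-,t]$. Indeed, their lengths belong to $K$. Those of length $2^j$ are disjoint, because their right endpoints are distinct multiples of $2^j$.

> **Algorithm 1.** Set $\sigma=2L/\sqrt\rho$ and $m=4L\sigma=8L^2/\sqrt\rho$. Set $\hat F_k[0]=0$ for all $k\in K$. At each time $t\in[T]$:
>
> 1. For each $k\in K$, draw an independent $Z_k[t]\sim\mathcal N(0,\sigma^2)$ and compute
> $$Y_k[t]=\frac{F_k[t]-F_k[t^-]}{\sqrt k}+Z_k[t],\qquad \hat F_k[t]=\hat F_k[t^-]+\sqrt k\,Y_k[t].$$
> 2. Output
> $$s[t]=\max\Big(0,\ \max_{k\in K}\big(\hat F_k[t]-m\sqrt k\big)\Big).$$

### 3.2 Proof of Theorem 3.1

**Privacy.** The output sequence is a fixed function of the array $Y=\sum_uG_u+Z$, where
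$$G_u[k,t]=\frac{g_{u,k}[t]-g_{u,k}[t^-]}{\sqrt k}\qquad(k\in K,\ t\in[T]).$$
The sequence $g_{u,k}[0],\dots,g_{u,k}[T]$ changes value at most $2k$ times. An entry $G_u[k,t]$ is nonzero only if a change occurs in $(t^-,t]$, and its square is then $1/k$. By (B2), there are at most $2kL$ nonzero entries for each $k$. Summing over the $L$ values of $k$ gives $\|G_u\|_2^2\le2L^2$, on every stream.

Passing to an item-neighbor changes $G_u$ for only one $u$. So $\sum_uG_u$ moves by at most $\Delta=2\sqrt2\,L$. Since $\Delta^2/(2\sigma^2)=\rho$, Lemma 2.1 shows that the algorithm is $\rho$-zCDP.

**Accuracy.** By Step 1,
$$\hat F_k[t]-F_k[t]=\hat F_k[t^-]-F_k[t^-]+\sqrt k\,Z_k[t].$$
By (B1), the left side is therefore a centered Gaussian of variance at most $kL\sigma^2$. Its absolute value exceeds $m\sqrt k$ with probability at most $2e^{-8L}$. There are $LT\le4^L$ pairs $(k,t)$, and $2\cdot4^Le^{-8L}<0.003$. Hence, with probability at least $0.997$,
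$$F_k[t]-2m\sqrt k\ \le\ \hat F_k[t]-m\sqrt k\ \le\ F_k[t]\qquad\text{for all }k\in K,\ t\in[T].$$

Assume this event holds. The right inequality and (2) give $0\le s[t]\le C[t]\le T$, so the error is at most $T$. For any real $r\in[1,T]$, choose $k\in K$ with $r\le k\le2r$. The left inequality and (2) give, for all $t$,
$$0\le C[t]-s[t]\le H(k)+2m\sqrt k\le H(r)+3m\sqrt r.\tag{3}$$
The other two terms of $\alpha$ come from two choices of $r$.

- A visit that does not start at time $1$ starts with a flip, so $H(w_x+1)=0$. Taking $r=w_x+1\le T$ bounds the error by $3m\sqrt{w_x+1}$.
- Every visit starts with its own insertion, so $H(r)\le T/r$. If $m\le T$, taking $r=(T/m)^{2/3}\in[1,T]$ bounds the error by $4(Tm^2)^{1/3}$. If $m>T$, this quantity exceeds $T$, so it is still a bound.

Substituting $m=8L^2/\sqrt\rho$ completes the proof. ∎

### 3.3 Proof of Theorem 1.5

Suppose $\delta\le0.99$, and run Algorithm 1 with $\rho=\varepsilon^2/(16\ln(2/\delta))$. Then $\rho+2\sqrt{\rho\ln(1/\delta)}\le\varepsilon$, so the mechanism is $(\varepsilon,\delta)$-item-level-DP by Lemma 2.1. Since $\ln(2/\delta)=O(\log(1/\delta))$ in this range, Theorem 3.1 gives the stated error.

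If $\delta>0.99$, toss one coin at the start. With probability $\delta$ publish the exact counts, and otherwise publish zeros. This mechanism is $(0,\delta)$-item-level-DP and $0$-accurate. ∎

**Remark 3.2.** Section 3.3 of [13] obtains the second term in the sharper form $O((T\log T/\rho)^{1/3})$, using periodic recomputation [14]. This is not needed for (1), but it costs only one more candidate in our maximum.

Let $B=\lceil(TL/\rho)^{1/3}\rceil$. Release $C[B],C[2B],\dots$ with independent $\mathcal N(0,T/(2\rho B))$ noise, which is $\rho$-zCDP by Lemma 2.1. With probability at least $1-2Te^{-9L}\ge0.997$, all these noise values have magnitude at most $3B$. Since $C$ changes by at most one per step, the latest release (initially $0$) is then within $4B$ of $C[t]$. Subtract $4B$ from it and include the result in Step 2. The mechanism is now $2\rho$-zCDP and $\min(\alpha,8B)$-accurate.

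## A The logarithmic factors are necessary

This appendix plays no part in the proof of Theorem 1.5. It justifies the claims about logarithmic factors in Section 1.1. Throughout, $T$ is sufficiently large and $|\mathcal U|\ge T$.

**Theorem A.1.** *Let $W\le T^{1/5}$ be a positive integer. Let $\mathcal M$ be either $1$-zCDP, or $(1,\delta)$-item-level-DP with $\delta\le(W\log T)^{-1/2}$. Suppose that, for each $b\in[W]$, $\mathcal M$ is $\alpha_b$-accurate on all streams with $w_x\le2b$. Then*
$$\sum_{b=1}^W\frac1{(\alpha_b+\log T)^2}=O\Big(\frac1{\log^3T}\Big).$$

The theorem has two consequences.

1. **The tilde in (1) must hide a power of $\log T$.** Take $W=\lceil\log^4T\rceil$, $\varepsilon=1$, $\delta=\log^{-3}T$, and all $\alpha_b$ equal. The worst-case error on streams with $w_x\le2W$ is then $\Omega(\log^{3.5}T)$. For these streams, the expression inside (1) is only $O(\log^3T\sqrt{\log\log T})$. The same $W$ rules out error $O(\sqrt{w_x}\log T+\log^3T)$ under $1$-zCDP.

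2. **The factor $L^2$ in our Theorem 3.1 is optimal for $\rho=1$.** Suppose a $1$-zCDP mechanism is $A\sqrt{w_x+1}$-accurate on every $x$. With $W=\lfloor T^{1/5}\rfloor$ and $\alpha_b=A\sqrt{2b+1}$, the sum is $\Omega(\log T/(A+\log T)^2)$. Hence $A=\Omega(\log^2T)$.

The proof uses a variant of the four-ary tree score of Harrison and Leeman [11], which builds on [2]. We sum this score over $W$ blocks, as in fingerprinting arguments [4]. For $\tau\in[N]$, let $\mathbf 1_\tau\in\{0,1\}^N$ be the indicator vector of $\{1,\dots,\tau\}$.

**Lemma A.2 (Score).** *Let $h\ge1$ be an integer, $N=4^h$, and $\alpha\ge0$. There is a function $\Phi:[N]\times\mathbb R^N\to[-h,h]$ such that, for every fixed $y\in\mathbb R^N$ and uniform $\tau\in[N]$:*

*(a) $\mathbb E\,\Phi(\tau,y)=0$ and $\mathbb E\,\Phi(\tau,y)^2\le h$.*

*(b) $\mathbb E\,\Phi(\tau,y+\mathbf 1_\tau)\ge0$. If $\|y\|_\infty\le\alpha$, this expectation is at least $h^2/(128(\alpha+h))$.*

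*Proof.* Split $[N]$ recursively into quarters. Let $I$ range over the resulting intervals of length at least $4$, including $[N]$, and write $I_1,\dots,I_4$ for the quarters of $I$ from left to right. The weights $\mu_I=|I|/N$ sum to $h$. Define
$$M_I(y)=\max_{j\in I}y_j,\qquad d_I(y)=M_{I_1}(y)-M_{I_3}(y).$$
Let $\chi_I$ equal $1$ on $I_2$, $-1$ on $I_4$, and $0$ elsewhere. Let $\lambda=1+16\alpha/h$, let $\phi(z)$ be $z/\lambda$ clipped to $[-1,1]$, and set
$$\Phi(\tau,y)=\sum_I\chi_I(\tau)\,\phi(d_I(y)).$$
Each $\tau$ lies in $h$ intervals, so $|\Phi|\le h$.

Each $\chi_I$ has mean zero and second moment $\mu_I/2$. These functions are orthogonal, since $\chi_I$ is constant on each smaller interval of the family. This proves (a).

Adding $\mathbf 1_\tau$ to $y$ increases $d_I$ by $1$ if $\tau\in I_2$ and leaves it unchanged if $\tau\in I_4$. Therefore
$$\mathbb E\,\Phi(\tau,y+\mathbf 1_\tau)=\sum_I\frac{\mu_I}4\Big(\phi(d_I(y)+1)-\phi(d_I(y))\Big),\tag{4}$$
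and every term is nonnegative.

Now suppose $\|y\|_\infty\le\alpha$. Since $M_I=\max_jM_{I_j}$, we have $M_I-\frac14\sum_jM_{I_j}\ge|d_I|/4$. Multiply by $\mu_I$ and sum over $I$. The left side telescopes to the maximum of $y$ minus its mean, so $\sum_I\mu_I|d_I(y)|\le8\alpha$. By Markov's inequality, the intervals with $|d_I(y)|\le\lambda-1$ have total weight at least $h/2$. Each of them contributes $\mu_I/(4\lambda)$ to (4). Thus (4) is at least $h/(8\lambda)\ge h^2/(128(\alpha+h))$. ∎

*Proof of Theorem A.1.* Let $h=\lfloor(\log T)/10\rfloor$, $N=4^h$, and $n=hWN$. Draw independent uniform $\tau_{i,b}\in[N]$ for $i\in[n]$ and $b\in[W]$.

**The stream.** The stream $x$ has $W$ blocks, each made of $N+1$ rounds of $n$ steps. Step $i$ of every round is reserved for element $i$. In block $b$, element $i$ is inserted in round $1$ and deleted in round $\tau_{i,b}+1$. All other entries are $\bot$. This uses $W(N+1)n\le2hT^{4/5}\le T$ steps, and we pad with $\bot$.

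The true counts at the ends of the first $N$ rounds of block $b$ form the vector $\sum_i\mathbf 1_{\tau_{i,b}}$. For an output sequence $a$, let $a_b\in\mathbb R^N$ list its values at these times. For $a=\mathcal M(x)$, let $y_b=a_b-\sum_i\mathbf 1_{\tau_{i,b}}$ be the error. Replacing all later blocks by $\bot$ does not affect the distribution of $a_b$ and leaves maximum flippancy at most $2b$. So $\|y_b\|_\infty\le\alpha_b$ with probability at least $0.99$.

Let $\Phi_b$ be the score of Lemma A.2 for $\alpha=\alpha_b$. Put $c_b=1/(\alpha_b+h)$ and $Q=\sum_bc_b^2$, and define
$$S_i(a)=\sum_bc_b\,\Phi_b\Big(\tau_{i,b},\ a_b-\sum_{j\ne i}\mathbf 1_{\tau_{j,b}}\Big).$$
By Cauchy–Schwarz, $|S_i|\le h\sum_bc_b\le R$, where $R=h\sqrt{WQ}$.

**Privacy makes the scores small.** Let $x^{-i}$ be $x$ with all updates of $i$ replaced by $\bot$. Condition on $\mathcal M(x^{-i})$ and on all $\tau_{j,b}$ with $j\ne i$. The variables $\tau_{i,b}$ remain independent and uniform, so Lemma A.2(a) gives
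$$\mathbb E\,S_i(\mathcal M(x^{-i}))^2\le hQ.$$

For each fixed choice of all the $\tau$'s, the streams $x$ and $x^{-i}$ are item-neighbors. Under $(1,\delta)$-DP, integrate the privacy inequality for the events $\{|S_i|>z\}$ over $z\in[0,R]$, and then average over the $\tau$'s. This gives
$$\mathbb E\,|S_i(\mathcal M(x))|\le e\sqrt{hQ}+\delta R.$$
Under $1$-zCDP, the likelihood ratio of $\mathcal M(x)$ to $\mathcal M(x^{-i})$ has second moment at most $e^2$, so Cauchy–Schwarz gives the bound $e\sqrt{hQ}$. Since $\delta R\le\sqrt{hQ}$, in both cases
$$\mathbb E\,S_i(\mathcal M(x))\le4\sqrt{hQ}.\tag{5}$$

**Accuracy makes the scores large.** Let $p_b$ be the empirical distribution of $\tau_{1,b},\dots,\tau_{n,b}$. Then
$$\frac1n\sum_iS_i(\mathcal M(x))=\sum_bc_b\sum_{\tau\in[N]}p_b(\tau)\,\Phi_b(\tau,y_b+\mathbf 1_\tau).$$
Each $p_b(\tau)$ has mean $1/N$ and variance at most $1/(Nn)$. Hence the expected $\ell_1$ distance from $p_b$ to the uniform distribution is at most $\sqrt{N/n}$. Replacing every $p_b$ by the uniform distribution therefore changes the expectation of the right side by at most $R\sqrt{N/n}=\sqrt{hQ}$. Applying Lemma A.2(b) to each realization of $y_b$ gives
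$$\frac1n\sum_i\mathbb E\,S_i(\mathcal M(x))\ge\frac{0.99\,h^2Q}{128}-\sqrt{hQ}.\tag{6}$$

Together, (5) and (6) give $h^2Q\le650\sqrt{hQ}$, that is, $Q\le650^2/h^3$. The sum in the theorem is at most $Q$, and $h=\Theta(\log T)$. ∎
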